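\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{pf}[1]{\par\noindent{\bf Proof of #1.} }{\hfill$\blacksquare$\par\medskip}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\K}{\mathbb K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}

\begin{document}
\title{\bf Canonical blow-ups of $\Gm$-varieties: When does a Kausz-type compactification exist?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
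Fang and Wu blew up the Grassmannian according to a $\Gm$-action, and obtained a smooth scheme with a simple normal crossing boundary and a flat retraction onto one boundary divisor. We determine all smooth projective $\Gm$-varieties that have a modification of this kind. In every characteristic, one exists if and only if the action is equalized and satisfies a transversality condition of Morse--Smale type, and there is then a smallest one. The construction also works over $\mathbb Z$, for singular varieties such as Schubert varieties, and, if tame stacks are allowed, for arbitrary weights. In characteristic zero we prove that transversality passes to every smooth equivariant image, so that no blow-up or alteration can create it. This last statement fails in positive characteristic.
\end{abstract}

\section{Introduction}

Complete collineations give the basic example of a wonderful variety \cite{Va,DP1}, that is, a smooth projective variety acted on by a reductive group whose orbit closures are exactly the partial intersections, all non-empty, of a simple normal crossing divisor. Kausz \cite{Ka} found a compactification of ${\rm GL}_p$ with a similar boundary. Thaddeus \cite{Th} realized the spaces of complete collineations as quotients of Grassmannians by $\Gm$.

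Fang and Wu \cite{FW} joined these two constructions. Given $E=E_1\oplus E_2$ with ${\rm rk}\,E=n$ and ${\rm rk}\,E_1=s$, they let $\cT_{s,p,n}$ be the closure of the graph of
\begin{equation}\label{fw}
Gr(p,E)\dashrightarrow\prod\nolimits_k\PP\big({\textstyle\bigwedge^{p-k}E_1\otimes\bigwedge^kE_2}\big),
\end{equation}
and $\cM_{s,p,n}$ the closure of its image. Their main result \cite[Theorem 1.2]{FW} says that $\cT_{s,p,n}$ is smooth over $\mathbb Z$, that its boundary has simple normal crossings with an explicit intersection rule, and that it retracts flatly onto a wonderful boundary divisor isomorphic to $\cM_{s,p,n}$. Fang, Massarenti and Wu \cite{FMW} then treated the Lagrangian and orthogonal Grassmannians. For equalized actions on convex complex varieties, smoothness of the Chow quotient is studied in \cite{ORSW}, and the normal crossing property of its boundary, in Picard number one, in \cite{OS}. All of these results assume that the variety is homogeneous or convex.

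The purpose of this paper is to find the exact scope of the theorem of Fang and Wu. We replace homogeneity by a condition on tangent spaces that makes sense for singular varieties. For smooth varieties we prove that this condition is necessary, even if one is free to choose the blow-up.
\smallskip

Here is the setting. Let $\Lambda$ be $\mathbb Z$ or a field. Let $V=V_0\oplus\cdots\oplus V_r$, $r\geq1$, be a free $\Lambda$-module of finite rank, where $\Gm$ acts on $V_k$ with weight $a_k$ and $a_0<\cdots<a_r$. We write points of the space of lines $\PP(V)$ as $x=[x^0+\cdots+x^r]$. Throughout, $X\subset\PP(V)$ is a $\Gm$-stable integral closed subscheme, flat of relative dimension $d$ over $\Lambda$, on which neither $x^0$ nor $x^r$ vanishes identically. Every normal projective variety with a non-trivial action has such an embedding \cite{Su}.

Put $F_k:=X\cap\PP(V_k)$, and define locally closed subschemes of $X$ by
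\[
X_k^+:=\{x^k\neq0,\ x^j=0\text{ for }j<k\},\qquad X_k^-:=\{x^k\neq0,\ x^j=0\text{ for }j>k\}.
\]
The maps $X_k^\pm\to F_k$, $x\mapsto[x^k]$, are the limits of $t\cdot x$ at $t=0$ and at $t=\infty$, respectively. Set $O_{kl}:=X^+_k\cap X^-_l$ and $X^\circ:=O_{0r}$, a dense open subset of $X$. For $c=\{k_1<\cdots<k_m\}\subset\{1,\dots,r-1\}$, the scheme of orbits broken at the levels $c$ is
\[
O_c:=O_{0k_1}\times_{F_{k_1}}O_{k_1k_2}\times_{F_{k_2}}\cdots\times_{F_{k_m}}O_{k_mr},\qquad O_\emptyset:=X^\circ.
\]

\begin{definition}
The action is {\rm transversal} if the Zariski tangent spaces of all geometric fibers of all $O_c\to{\rm Spec}\,\Lambda$ have dimension at most $d$. It is {\rm equalized} if the stabilizer group scheme of every non-fixed point is trivial.
\end{definition}

If $X$ is smooth with finitely many fixed points, transversality is the Morse--Smale condition (Remark \ref{ms}).

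We next isolate the properties of $\cT_{s,p,n}$ that do not refer to the Grassmannian. A {\it chain} is a nodal curve made of copies of $\PP^1$, each with the standard $\Gm$-action, where the point $\infty$ of each copy is glued to the point $0$ of the next. Smoothness and normal crossings are relative to $\Lambda$, and smooth divisors may be empty or disconnected.

\begin{definition}\label{kdef}
A {\rm Kausz-type family} is a flat projective morphism $\cP:\cT\to\cM$ of connected smooth proper tame stacks, with a $\Gm$-action on $\cT$ over $\cM$ making each geometric fiber a chain, together with smooth divisors $\Delta_1^+,\dots,\Delta_\rho^+,\Delta_0^-,\dots,\Delta^-_{\rho-1}$ on $\cT$ that have simple normal crossings and satisfy the following.
\begin{enumerate}[label={\rm(\Alph*)}]
\item $\Delta_0^-$ and $\Delta_\rho^+$ are sections of $\cP$, passing through the first and the last points of the chains. Thus $\cP$ is a retraction onto $\Delta_0^-\cong\cM\cong\Delta^+_\rho$.
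\item There are smooth divisors $\Delta_1,\dots,\Delta_{\rho-1}$ on $\cM$ with simple normal crossings such that $\cP^*\Delta_k=\Delta_k^++\Delta_k^-$. Each $\Delta_k^+\cap\Delta_k^-$ maps isomorphically onto $\Delta_k$, and the union of these intersections is the locus of nodes.
\item The intersection $\bigcap_{k\in I^+}\Delta_k^+\cap\bigcap_{k\in I^-}\Delta_k^-$ is empty if $\max I^+>\min I^-$. Otherwise it maps onto $\bigcap_{k\in I^+\cup I^-}\Delta_k$. Here $\max\emptyset=0$, $\min\emptyset=\rho$ and $\Delta_0=\Delta_\rho=\cM$.
\end{enumerate}
A {\rm Kausz-type compactification over $X$} is such a family in which $\cT$ and $\cM$ are projective schemes, with an equivariant morphism $R:\cT\to X$ that is an isomorphism over $X^\circ$.
\end{definition}

For $1\leq i\leq r$, let $Q_i$ be the GIT quotient of $X$ for a rational weight in $(a_{i-1},a_i)$. Our first result is the existence theorem.

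\begin{theorem}\label{main}
Suppose that the action on $X$ is transversal. Then there is a Kausz-type family $\cP:\cT(X)\to\cM(X)$ with $\rho=r$, and an equivariant morphism $R:\cT(X)\to X$, with the following properties.
\begin{enumerate}[label={\rm(\roman*)}]
\item $R$ is an isomorphism over $X^\circ$, and the complement of $R^{-1}(X^\circ)$ is the union of the $\Delta_k^\pm$.
\item The coarse spaces of $\cT(X)$ and $\cM(X)$ are the normalized closures of the graph and of the image of $X\dashrightarrow Q_1\times\cdots\times Q_r$. If the action is equalized, then $\cT(X)$ and $\cM(X)$ are projective schemes.
\item The stratum of $\cM(X)$ that lies on $\Delta_k$ exactly for $k\in c$ is open and closed in $[O_c/\Gm^{|c|+1}]$. The two are equal if $X$ is normal.
\item A group scheme $G$ that acts linearly on each $V_k$ and preserves $X$ acts on $\cT(X)$ and $\cM(X)$, compatibly with $R$ and $\cP$. Suppose that $G$ is reductive, $X$ is normal, the action is equalized, and every geometric fiber of every $O_c$ is a single $G$-orbit. Then in each geometric fiber the orbit closures of $\cT(X)$ are the intersections in {\rm(C)} with $\max I^+\leq\min I^-$, and $\cM(X)$ is wonderful.
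\end{enumerate}
\end{theorem}

The second result is the converse. It also says in what sense $\cT(X)$ is canonical.

\begin{theorem}\label{conv}
Let $X$ be smooth over an algebraically closed field of any characteristic. A Kausz-type compactification over $X$ exists if and only if the action is equalized and transversal. In that case every Kausz-type compactification $\cT\to X$ factors uniquely through $\cT(X)\to X$.
\end{theorem}

In characteristic zero, the morphism to $X$ need not even be generically finite.

\begin{theorem}\label{desc}
Let $X$ be smooth over an algebraically closed field of characteristic zero. If the total space of some Kausz-type family maps equivariantly onto $X$, then the action on $X$ is transversal. In particular, if $X'\to X$ is equivariant and surjective and the action on $X'$ is transversal, then so is the action on $X$.
\end{theorem}

Examples \ref{charp} and \ref{sing} show that Theorem \ref{desc} fails in every positive characteristic, and that neither converse holds for singular $X$.

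Transversality can be checked using only one of the two Bia{\l}ynicki-Birula decompositions.

\begin{proposition}\label{half}
Suppose that on every geometric fiber of $X$ the schemes $X_k^+$ are smooth, and that their tangent spaces are spanned by global vector fields tangent to all the $X_j^+$. Then the action is transversal.
\end{proposition}

\begin{corollary}\label{ex}
Theorem \ref{main} applies in the following cases.
\begin{enumerate}[label={\rm(\alph*)}]
\item $X$ is a Schubert scheme over $\mathbb Z$ in a flag scheme of a split reductive group, $\Gm$ acts non-trivially through a cocharacter $\lambda$, and $X$ is stable under the parabolic subgroup $P(\lambda)$. For $\lambda$ regular dominant this covers all Schubert schemes of positive relative dimension. For $\lambda$ minuscule the action is equalized.
\item $X$ is the closure in $(\PP^1)^n$ of a linear subspace $L\subset\A^n$ over a field, not contained in a coordinate hyperplane, and $\Gm$ acts by scaling. This action is equalized.
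\end{enumerate}
\end{corollary}

\begin{proposition}\label{gr}
For $X=Gr(p,E)$ and $t\cdot(e_1,e_2)=(e_1,te_2)$, we have $\cT(X)\cong\cT_{s,p,n}$ and $\cM(X)\cong\cM_{s,p,n}$ over $\mathbb Z$. The hypotheses of Theorem \ref{main}{\rm(iv)} hold for $G={\rm GL}(E_1)\times{\rm GL}(E_2)$.
\end{proposition}

So \cite[Theorem 1.2]{FW} is a special case of Theorem \ref{main}. Its divisors are $D_i^-=\Delta^-_{i-1}$, $D_i^+=\Delta^+_{r+1-i}$ and $\check D_i=\Delta_{i-1}$. In fact any wonderful variety can take the place of the complete collineations.

\begin{corollary}\label{all}
Let $M$ be a smooth projective variety over an algebraically closed field, and let $\Delta_1,\dots,\Delta_{\rho-1}$ be smooth divisors with simple normal crossings. Then $(M,\Delta_\bullet)$ is the base of a Kausz-type family $X\to M$ in which $X$ is smooth, equalized and transversal, with $\cT(X)=X$ and $\cM(X)=M$. If $M$ is a wonderful $G$-variety with boundary $\Delta_\bullet$, then the non-empty intersections in {\rm(C)} are the $G\times\Gm$-orbit closures of $X$.
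\end{corollary}

Finally, we extend the strong factorization of \cite[Theorem 1.2]{ORSW} beyond convex varieties.

\begin{corollary}\label{fact}
Let $X$ be smooth over an algebraically closed field, with an equalized transversal action. Then $\cM(X)\to Q_1$ and $\cM(X)\to Q_r$ are composites of $r-1$ blow-ups along smooth centers.
\end{corollary}

The paper is arranged as follows. After the preliminaries of \S\ref{pre}, we parametrize broken orbits in \S\ref{glue} by points $x_1,\dots,x_r$ and gluing parameters $q_1,\dots,q_{r-1}$, and prove Theorem \ref{main}. This is an algebraic form of the compactification of flow lines in Morse--Bott theory \cite{AB}. It combines the interpolation of Drinfeld \cite{Dr} with the inverse limits of GIT quotients used in \cite{Th,MM,ORSW}. In \S\ref{exs} we prove Propositions \ref{half} and \ref{gr} and Corollary \ref{ex}. The converses and the last two corollaries are proved in \S\ref{nec}. The point there is that on a smooth variety transversality is automatic for orbits broken once, so it can fail only where two gluing parameters vanish. We rule out such a failure in two ways: with conormal varieties in characteristic zero, and with integrals over local fields in general.

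\section{Preliminaries}\label{pre}

For a geometric point $x$ of $X$, let $\ell(x)$ and $h(x)$ be the least and the greatest $k$ with $x^k\neq0$. Consider the open sets
\[
U_i:=\{\ell<i\leq h\}\quad(1\leq i\leq r),\qquad U_i':=\{\ell\leq i\leq h\}\quad(1\leq i\leq r-1).
\]
They are the semistable loci for a weight in $(a_{i-1},a_i)$ and for the weight $a_i$, so they have projective good quotients $Q_i$ and $Q_i'$. Every point of $U_i$ is stable. Hence $[U_i/\Gm]$ is a proper tame stack with coarse space $Q_i$, and it equals $Q_i$ if the action is equalized. Two geometric points have the same image in $Q_i'$ exactly when their orbit closures meet in $U_i'$.

We use the theorem of Bia{\l}ynicki-Birula \cite{Bi}, in the scheme-theoretic form of \cite{He}. Let $X$ be smooth over an algebraically closed field. Then $F_k$ is smooth and $X_k^\pm\to F_k$ are bundles of affine spaces. For $f\in F_k$, decompose $T_fX=T_f^{<0}\oplus T_f^0\oplus T_f^{>0}$ by the sign of the weights. Then $T_fF_k=T_f^0$, and the fibers $X_f^+$ and $X_f^-$ over $f$ are equivariantly isomorphic to their tangent spaces $T_f^{>0}$ and $T_f^{<0}$. In particular,
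\begin{equation}\label{once}
X_k^-\times_{F_k}X_k^+\ \text{ is smooth of dimension }d.
\end{equation}

\begin{lemma}\label{sm}
Let $B$ be a scheme of finite type over $\A^k_\Lambda$. Let $Y\subset B$ be an integral closed subscheme, flat over $\Lambda$, whose generic fiber over $\Lambda$ has dimension $k+d$. Suppose that at $y\in Y$ the geometric fiber of $B\to\A^k$ has tangent space of dimension at most $d$. Then $Y=B$ near $y$, and $B\to\A^k$ is smooth of relative dimension $d$ at $y$.
\end{lemma}
\begin{pf}{Lemma \ref{sm}}
Choose $d$ functions whose differentials generate $\Omega_{B/\A^k}$ near $y$. They give an unramified morphism to $\A^{k+d}$. By \cite[18.4.7]{EGA}, a neighborhood of $y$ in $B$ is a closed subscheme of a scheme $W$ \'etale over $\A^{k+d}$. We may take $W$ connected, and hence integral. The closed subscheme $Y\cap W$ has generic fiber of dimension $k+d$, so it is all of $W$.
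\end{pf}

\section{Gluing coordinates}\label{glue}

\subsection{Broken orbits}

For $1\leq i\leq r-1$, let $\Gamma_i\subset U_i\times U_{i+1}\times\A^1$ be the closed subscheme of triples $(x_i,x_{i+1},q_i)$ with
\begin{equation}\label{eq}
x_i^k\otimes x_{i+1}^l=q_i^{\,a_k-a_l}\;x_{i+1}^k\otimes x_i^l\quad\text{in }V_k\otimes V_l,\qquad\text{for all }k\geq l.
\end{equation}
Put $B_1:=U_1$, $B_{j+1}:=B_j\times_{U_j}\Gamma_j$ and $B:=B_r$. The functions $q_i$ define $q:B_j\to\A^{j-1}$. The torus $\Gm^j$ acts on $B_j$ by
\[
x_i\mapsto t_i\cdot x_i,\qquad q_i\mapsto t_it_{i+1}^{-1}q_i.
\]
We write $A:=\Gm^r$. For $c\subset\{1,\dots,r-1\}$, let $\A_c\subset\A^{r-1}$ be the subscheme where $q_i$ is zero for $i\in c$ and invertible for $i\notin c$.

\begin{lemma}\label{B}
\begin{enumerate}[label={\rm(\alph*)}]
\item Where $q_i$ is invertible, $\Gamma_i$ is defined by $x_i=q_i\cdot x_{i+1}$. The subscheme $q_i=0$ of $\Gamma_i$ is $(X_i^-\setminus F_i)\times_{F_i}(X_i^+\setminus F_i)$.
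\item $B|_{\A_c}\cong O_c\times\A_c$, and $[B|_{\A_c}/A]\cong[O_c/\Gm^{|c|+1}]$.
\item $B_j\to U_1\times\cdots\times U_j$ is finite. Hence $B_j$ has a geometric quotient by $\Gm^j$, which is finite over $Q_1\times\cdots\times Q_j$.
\item If $X$ is normal, then $B$ and all $\Gamma_i$ are connected.
\end{enumerate}
\end{lemma}
\begin{pf}{Lemma \ref{B}}
(a) For invertible $q_i$, the equations (\ref{eq}) say that $x_i\wedge(q_i\cdot x_{i+1})=0$. Now take a point with values in a local ring and with $q_i=0$. Then $x_i^k\otimes x_{i+1}^l=0$ for $k>l$. Some $x_i^k$ with $k\geq i$ and some $x_{i+1}^l$ with $l\leq i$ are unimodular, and this forces $k=l=i$. It follows that $x_i^k=0$ for $k>i$, that $x_{i+1}^l=0$ for $l<i$, and that $[x_i^i]=[x_{i+1}^i]$. Conversely, these conditions imply (\ref{eq}).

(b) Let $k<l$ be consecutive in $c\cup\{0,r\}$. By (a), the points $x_{k+1},\dots,x_l$ are translates of $x_l$ determined by $q$. The remaining conditions say that $x_l\in O_{kl}$ and that adjacent limits agree.

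(c) Locally on $U_i\times U_{i+1}$ there are $l\leq i-1$ and $k\geq i+1$ such that $x_i^l$ and $x_{i+1}^k$ are unimodular. Then (\ref{eq}) expresses $q_i^{a_k-a_l}$ as a regular function of $(x_i,x_{i+1})$.

(d) The morphisms $Q_i\to Q_i'\leftarrow Q_{i+1}$ are proper and birational, and $Q_i'$ is normal. So they are surjective with geometrically connected fibers. Hence $Q:=Q_1\times_{Q_1'}\cdots\times_{Q'_{r-1}}Q_r$ is connected.

By (a), the finite morphism $B/A\to\prod Q_i$ has image $Q$. It is also injective on geometric points. Indeed, two points of $B$ with the same $x_1,\dots,x_r$ lie over the same $\A_c$. In each block $x_{k+1},\dots,x_l$ their parameters $q_i$ differ by elements of the common stabilizer of these points, and suitable $t_{k+1},\dots,t_l$ in that stabilizer remove the difference. Thus $B/A$ is homeomorphic to $Q$, and $B$ is connected. The same argument with two indices applies to $\Gamma_i$.
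\end{pf}

Let $Y\subset B$ be the closure of $B|_{\A_\emptyset}\cong X^\circ\times\Gm^{r-1}$. It is integral and $A$-stable. Lemmas \ref{sm} and \ref{B} give the following.

\begin{corollary}\label{Y}
If the action is transversal, then $Y\to\A^{r-1}$ is smooth and $Y$ is open and closed in $B$. If moreover $X$ is normal, then $Y=B$.
\end{corollary}

On the open subset of $B$ where $x_i^i$ and $x_{i+1}^i$ do not vanish, we can locally choose representatives with $x_i^i=x_{i+1}^i$. Then (\ref{eq}) gives
\begin{equation}\label{norm}
x_i^k=q_i^{\,a_k-a_i}x_{i+1}^k\quad(k\geq i),\qquad x_{i+1}^k=q_i^{\,a_i-a_k}x_i^k\quad(k\leq i).
\end{equation}

\subsection{The total family}

We use the standard family of chains, as in \cite{Li}. Let $C\subset(\PP^1)^r\times\A^{r-1}$ be the closure of the torus $\{z_{i+1}=q_iz_i\}$. Let $A$ act by $z_i\mapsto t_i^{-1}z_i$, and on $q$ as above. This makes $C$ a toric scheme. Let $\Gm$ act by scaling all the $z_i$.

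For $0\leq l\leq r$, let $C_l\subset C$ be the open set where $z_i\neq0$ for $i\leq l$ and $z_i\neq\infty$ for $i>l$. These sets cover $C$, and $C_l\cong\A^r$ with coordinates
\begin{equation}\label{chart}
q_1,\dots,q_{l-1},\quad\alpha=z_l^{-1},\quad\beta=z_{l+1},\quad q_{l+1},\dots,q_{r-1}.
\end{equation}
Here $\alpha$ is omitted if $l=0$, $\beta$ is omitted if $l=r$, and $q_l=\alpha\beta$ otherwise. The $2r$ toric divisors of $C$ are given on $C_l$ by
\begin{equation}\label{div}
\Delta_k^+=\begin{cases}\{q_k=0\}&k<l\\ \{\alpha=0\}&k=l\\ \emptyset&k>l,\end{cases}
\qquad
\Delta_k^-=\begin{cases}\emptyset&k<l\\ \{\beta=0\}&k=l\\ \{q_k=0\}&k>l.\end{cases}
\end{equation}

\begin{lemma}\label{fam}
Let $S\to\A^{r-1}$ be smooth and $A$-equivariant, and suppose that $[S/A]$ is a connected proper tame stack. Then $[S\times_{\A^{r-1}}C/A]\to[S/A]$ is a Kausz-type family.
\end{lemma}
\begin{pf}{Lemma \ref{fam}}
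By (\ref{chart}), $C$ is smooth and $C\to\A^{r-1}$ is flat, with chains as fibers. With $\Delta_k:=\{q_k=0\}$, the normal crossing property, (A) and (B) can be read off from (\ref{div}). The intersection in (C) meets $C_l$ exactly when $\max I^+\leq l\leq\min I^-$. It is then a coordinate subspace of $C_l$ with the required image. These properties are preserved by the smooth base change to $S$ and descend to the quotient by $A$. The family is projective because it is closed in a fiber product of projectivized rank two bundles.
\end{pf}

\begin{pf}{Theorem \ref{main}}
Define
\[
\cM(X):=[Y/A],\qquad\cT(X):=[Y\times_{\A^{r-1}}C/A].
\]
By Lemma \ref{B}(c), $\cM(X)$ is finite over $\prod[U_i/\Gm]$. So it is proper and tame, and it is a projective scheme if the action is equalized. Corollary \ref{Y} and Lemma \ref{fam} show that $\cT(X)\to\cM(X)$ is a Kausz-type family.

Over the torus of $C$, put $R:=z_i\cdot x_i$. This is independent of $i$, invariant under $A$ and equivariant under $\Gm$. Over $C_l$ it extends as $z_l\cdot x_l$ where $\alpha\neq0$, and as $z_{l+1}\cdot x_{l+1}$ where $\beta\neq0$. Near the remaining points we may normalize $v:=x_l^l=x_{l+1}^l$, a unimodular vector. (For $l=0$ take $v=x_1^0$, and for $l=r$ take $v=x_r^r$.) By (\ref{norm}),
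\begin{equation}\label{R}
R=\Big[\sum_{k<l}\alpha^{a_l-a_k}x_l^k+v+\sum_{k>l}\beta^{a_k-a_l}x_{l+1}^k\Big],
\end{equation}
which is regular. So $R$ is a morphism. It maps the components of the chain over $(x_1,\dots,x_r,q)$ onto the orbit closures of the $x_i$. Therefore $R^{-1}(X^\circ)$ is the part over the torus of $C$, namely $(X^\circ\times A)/A=X^\circ$. This proves (i).

Since $R$ contracts no component of a chain, the proper morphism $Y\times_{\A^{r-1}}C\to X\times\prod U_i$ is finite. So the coarse spaces of $\cT(X)$ and $\cM(X)$ are finite over $X\times\prod Q_i$ and $\prod Q_i$. They are normal, and they contain $X^\circ$ and $X^\circ/\Gm$ as dense open subsets. This proves (ii).

Part (iii) follows from Lemma \ref{B}(b) and Corollary \ref{Y}. For (iv), let $G$ act diagonally on the $x_i$, and trivially on $C$. Each open boundary stratum of $C$ or of $\A^{r-1}$ is an $A$-orbit, and by Corollary \ref{Y} the fiber above one of its points is some $O_c$. Hence every open stratum of $\cT(X)$ or $\cM(X)$ is the image of some $O_c$ under a $G$-equivariant map. It is therefore a single orbit.
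\end{pf}

\section{Transversality from the Bia{\l}ynicki-Birula decomposition}\label{exs}

\begin{pf}{Proposition \ref{half}}
We work in a geometric fiber. Let $\mathfrak p$ be the space of vector fields tangent to all $X_j^+$. For $x\in X_j^+$, let $e(x)$ be the dimension of $X_j^+$ at $x$. Take $x\in O_{jk}$ with image $f\in F_k$, and let $\Phi$ be the fiber of $O_{jk}\to F_k$ over $f$. We claim that
\begin{equation}\label{est}
\dim T_x\Phi\leq e(x)-e(f).
\end{equation}

Choose a linear form $\varphi$ on $V_k$ that is non-zero at $f$. On the open set $\varphi\neq0$, consider the morphism $\psi:=(x^l/\varphi)_{l\geq k}$ to affine space. It is constant on the scheme $\Phi$, and its restriction to $X_k^+$ is an immersion. So the composite of $\mathfrak p\to T_{x'}X$ with $d\psi$ has rank $e(f)$ at $x'=f$, and rank at least $e(f)$ on a neighborhood of $f$. Translating $x$ by $\Gm$, we may assume that it lies in this neighborhood. Then $d\psi$ has rank at least $e(f)$ on $T_xX_j^+$ and vanishes on $T_x\Phi$. This gives (\ref{est}).

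Now let $(y_0,\dots,y_m)\in O_c$, and let $f_{i+1}$ be the limit of $t\cdot y_i$ at $t=\infty$. Apply (\ref{est}) to $y_m,y_{m-1},\dots,y_0$ in turn. Since $F_r=X_r^+$, the tangent space of $O_c$ has dimension at most
\[
e(f_{m+1})+\sum\nolimits_{i=0}^m\big(e(y_i)-e(f_{i+1})\big).
\]
Here $e(y_0)=d$. For $i\geq1$ we have $e(y_i)=e(f_i)$, because these points lie in the same connected component of a smooth scheme $X_k^+$. So the bound equals $d$.
\end{pf}

\begin{remark}\label{ms}\rm
Let $X$ be smooth over an algebraically closed field, with finitely many fixed points. The tangent spaces of $X_f^+\cap X_{f'}^-$ have dimension at least $e(f)-e(f')$, with equality exactly where the intersection is transverse. These numbers add up to $d$ along a broken orbit, and every non-trivial orbit is part of a broken orbit. So the action is transversal if and only if each $X_f^+$ meets each $X_{f'}^-$ transversally. Related conditions on the cells are studied in \cite{GL}.
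\end{remark}

\begin{pf}{Corollary \ref{ex}}
(a) Work in a geometric fiber of the flag scheme. The group $P(\lambda)$ preserves its attracting cells. At a fixed point $f$, the Lie algebra of $P(\lambda)$ maps onto $T_f^0\oplus T_f^{>0}$. By openness and $\Gm$-invariance, it spans the tangent spaces of the cells everywhere. Hence the connected components of the cells are $P(\lambda)$-orbits with smooth orbit maps. A $P(\lambda)$-stable closed subscheme of such an orbit is empty or the whole orbit, so Proposition \ref{half} applies to $X$. If $\lambda$ is minuscule, all weights at fixed points of the flag scheme are $0$ or $\pm1$, and the action is equalized.

(b) The attracting cells of $(\PP^1)^n$ are the spaces $\A^S\times\{\infty\}$ for $S\subset\{1,\dots,n\}$. Let $L_S$ be the projection of $L$ to $\A^S$. The linear equations of $L_S$ hold on the open subset $X\cap(\A^S\times(\PP^1)^{n-|S|})$ of $X$. So $X\cap(\A^S\times\{\infty\})$ is a closed subscheme of $L_S$. It is stable under translation by $L$, hence empty or equal to $L_S$. Now apply Proposition \ref{half} to the vector fields given by $L$.
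\end{pf}

In case (b), $\cM(X)$ is the closure of the projectivized arrangement complement in $\cM((\PP^1)^n)$, the permutohedral variety. This is the wonderful model of De Concini and Procesi \cite{DP2}. Thus their models and the complete collineations are instances of one theorem.
\medskip

\begin{pf}{Proposition \ref{gr}}
The $V_k$ are the non-zero summands in (\ref{fw}), and the $a_k$ are consecutive integers. By Corollary \ref{ex}(a), the action is equalized and transversal.

A subspace $W\subset E$ is given by the subspaces $W\cap E_\epsilon\subset{\rm pr}_\epsilon W$, $\epsilon=1,2$, and an isomorphism between the two quotients. Its limits are ${\rm pr}_1W\oplus(W\cap E_2)$ and $(W\cap E_1)\oplus{\rm pr}_2W$. So a geometric point of $O_c$ is a pair of partial flags of fixed types in $E_1$ and $E_2$, with isomorphisms between corresponding subquotients. These data form one $G$-orbit. A basis adapted to $W$ also shows that $x^k\neq0$ whenever $\ell(x)\leq k\leq h(x)$.

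Thus $x_i^{i-1}$ and $x_i^i$ vanish nowhere on $Y$. For a point of $Y$ with values in a local ring, we may choose representatives and unimodular $v_k\in V_k$ with $x_i^{i-1}=v_{i-1}$ and $x_i^i=v_i$ for all $i$. The classes $[v_k]$ define a morphism $\cM(X)\to\prod\PP(V_k)$ compatible with (\ref{fw}). We show that it is a monomorphism.

The torus $A$ acts by $v_k\mapsto t_1\cdots t_kv_k$. By (\ref{norm}), the $v_k$ and the $q_i$ determine the point. So it suffices to show that the $v_k$ determine $q_i$. We have $x_i=[\cdots+v_{i-1}+v_i+q_iv_{i+1}+\cdots]$. Take indices $a,b$ of basis vectors of $E_1$, indices $a',b'$ of basis vectors of $E_2$, and a set $S$ of $p-2$ other indices such that the Pl\"ucker coordinate $P_{Sab}$ belongs to $V_{i-1}$. The three-term Pl\"ucker relation for $x_i$ reads
\[
q_i\,P_{Sab}(v_{i-1})\,P_{Sa'b'}(v_{i+1})=P_{Saa'}(v_i)P_{Sbb'}(v_i)-P_{Sab'}(v_i)P_{Sba'}(v_i).
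\]
After a faithfully flat extension, the residue field is infinite. Each of the two factors following $q_i$ becomes a unit after some permutation of the bases of $E_1$ and $E_2$. Since $G$ has irreducible fibers, both are units for general bases. So $q_i$ is determined.

Next, (\ref{norm}) and (\ref{R}) show that the part of the family over $C_l$ is the locus where the $V_l$-component of $R$ does not vanish. There $R=[\cdots+\alpha v_{l-1}+v_l+\beta v_{l+1}+\cdots]$ determines $\alpha$ and $\beta$. So $\cT(X)\to X\times\cM(X)$ is also a monomorphism. Proper monomorphisms are closed immersions, and the images are the closures of the image and of the graph of (\ref{fw}).
\end{pf}

\section{Necessity of transversality}\label{nec}

In this section the base is an algebraically closed field $\K$, and $X$ is smooth except in Example \ref{sing}.

\subsection{Comparison with the gluing coordinates}

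Let $\widetilde Y$ be a smooth scheme or Deligne--Mumford stack with functions $q_1,\dots,q_{r-1}$. We call it {\it semistable} if the divisor $D$ of $q_1\cdots q_{r-1}$ is reduced with simple normal crossings, and the forms $d\log q_i$ are linearly independent in every fiber of $\Omega^1(\log D)$. Near any closed point there are then \'etale coordinates $t_j$ and disjoint non-empty sets $J_i$ with
\begin{equation}\label{mono}
q_i=\prod\nolimits_{j\in J_i}t_j.
\end{equation}
We can arrange that all $t_j$, $j\in J_i$, vanish at the point if $q_i$ does, and that $|J_i|=1$ otherwise.

\begin{lemma}\label{comp}
Let $\cT\to\cM$ be a Kausz-type family and $R:\cT\to X$ an equivariant surjection. Assume that ${\rm char}\,\K=0$ or that $\cM$ is a scheme. Then there are an $A$-torsor $\widetilde Y\to\cM$ and a proper surjective $A$-equivariant morphism $\pi:\widetilde Y\to Y$ such that $\widetilde Y$ is semistable. If $R$ is an isomorphism over $X^\circ$, then $\pi$ is an isomorphism over $Y|_{\A_\emptyset}$.
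\end{lemma}
\begin{pf}{Lemma \ref{comp}}
The two ends of a general chain map to $F_0$ and $F_r$. By (A), the same is true of every chain. Along a chain, the levels of the images of the fixed points increase weakly from $0$ to $r$. So exactly one orbit in each chain maps to $U_i$, and $R^{-1}(U_i)\to\cM$ is a $\Gm$-torsor. Put
\[
\widetilde Y:=R^{-1}(U_1)\times_{\cM}\cdots\times_{\cM}R^{-1}(U_r).
\]
This is an $A$-torsor over $\cM$, and it is proper over $\prod U_i$. Write its points as $(p_1,\dots,p_r)$. The relation $p_i=q_i\cdot p_{i+1}$ on the irreducible chains defines a rational function $q_i$.

To compute $q_i$, take a closed point of $\cM$. On an \'etale neighborhood, choose sections $\sigma_0,\dots,\sigma_m$ through the open orbits of the successive components of its chain. By (B), the $j$-th node lies on $\Delta_k^+\cap\Delta_k^-$ for some $k$, and different nodes give different $k$. On a stable neighborhood of the node, these two divisors have homogeneous equations. By (B) they generate the maximal ideal of the node in the chain, so their weights are $-1$ and $1$. Call them $\alpha$ and $\beta$ accordingly. Then $\alpha(\sigma_{j-1})$ and $\beta(\sigma_j)$ are units, and $\alpha\beta$ is an equation of $\cP^*\Delta_k$. Hence $\sigma_{j-1}=\tau_j\cdot\sigma_j$ generically, where $\tau_j:=\beta(\sigma_{j-1})/\beta(\sigma_j)$ is a local equation of $\Delta_k$.

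Let $\sigma_{j(i)}$ be the section that maps to $U_i$ at the chosen point. Then $j(1)\leq\cdots\leq j(r)$, and $q_i$ is a unit times $\prod_{j(i)<j\leq j(i+1)}\tau_j$. So the $q_i$ are regular, and their product defines a reduced divisor with simple normal crossings. The vector fields of the $A$-action are logarithmic. Pairing with them shows that the $d\log q_i$ are independent.

Define $\pi:=(R(p_1),\dots,R(p_r),q)$. Over $\A_\emptyset$ it is the surjection $R^{-1}(X^\circ)\times\Gm^{r-1}\to X^\circ\times\Gm^{r-1}$. By density and properness, $\pi$ maps $\widetilde Y$ onto $Y$.
\end{pf}

\subsection{Two purity lemmas}

If $r=1$, then $B=U_1$ and the next two lemmas are trivial, so let $r\geq2$. The fibers of $\Gamma_i\to\A^1$ are smooth of dimension $d$ by Lemma \ref{B}(a) and (\ref{once}). Apply Lemma \ref{sm} to the closure of the locus $q_i\neq0$. Since $\Gamma_i$ is connected, we find that $\Gamma_i\to\A^1$ is smooth.

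Thus $W:=\prod\Gamma_i$ is smooth over $\A^{r-1}$ of relative dimension $N:=(r-1)d$, and $B\subset W$ is locally defined by $N-d$ equations. We shrink $W$ to an affine neighborhood of a given point of $Y$, with \'etale coordinates $q_1,\dots,q_{r-1},w_1,\dots,w_N$, on which $B=\{g_1=\cdots=g_{N-d}=0\}$. Let $\Sigma\subset Y$ be the locus where $(\partial g_a/\partial w_b)$ has rank less than $N-d$. The schemes $O_\emptyset$ and $O_{\{k\}}$ are smooth of dimension $d$ by (\ref{once}). Therefore
\begin{equation}\label{two}
\text{at every point of $\Sigma$, at least two of the $q_i$ vanish.}
\end{equation}

The first lemma uses relative conormal spaces, in the spirit of \cite{HMS,KT}. The estimate on the functions $s_i$ in its proof is a form of the condition ``sans pente'' of \cite{Ma}.

\begin{lemma}\label{pur0}
Let ${\rm char}\,\K=0$. If there is a proper surjection $\pi:\widetilde Y\to Y$ with $\widetilde Y$ semistable, then $\Sigma=\emptyset$.
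\end{lemma}
\begin{pf}{Lemma \ref{pur0}}
Consider
\[
\Psi:Y\times\A^{N-d}\to Y\times\A^N,\qquad(y,\lambda)\mapsto(y,\xi),\qquad\xi_b:=\sum\nolimits_a\lambda_a\,\partial g_a/\partial w_b.
\]
It is a closed immersion over $Y\setminus\Sigma$. Let $\mathcal C$ be the normalization of the closure of its image, an affine variety of dimension $N+r-1$. The $\lambda_a$ are rational functions on $\mathcal C$, regular away from the preimage of $\Sigma$.

Suppose that $\Sigma\neq\emptyset$. Then $\Psi$ contracts a line, so it is not finite. Hence some $\lambda_a$ is not regular on $\mathcal C$. Since $\mathcal C$ is normal, $\lambda_a$ has a pole along a prime divisor $H$, and $H$ lies over $\Sigma$. By (\ref{two}) we have $\dim q(H)\leq r-3$. So a general non-empty fiber $H'$ of $q|_H$ has dimension at least $N+1$.

Put $s_i:=\sum_a\lambda_a\,q_i\,\partial g_a/\partial q_i\in\K(\mathcal C)$. As $dg_a=0$ on $Y$, we have
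\begin{equation}\label{form}
\sum\nolimits_b\xi_b\,dw_b+\sum\nolimits_is_i\,d\log q_i=0\qquad\text{in }\ \Omega_Y\otimes_{\mathcal O_Y}\K(\mathcal C).
\end{equation}
Since $\pi$ is proper and surjective, there is a discrete valuation ring $\mathcal O'$ dominating $\mathcal O_{\mathcal C,H}$ such that ${\rm Spec}\,\mathcal O'\to Y$ lifts to a chart (\ref{mono}) of $\widetilde Y$. Pull (\ref{form}) back to this chart and contract with $t_j\,\partial/\partial t_j$, where $j\in J_i$. This gives
\[
s_i=-t_j\sum\nolimits_b\xi_b\,\partial w_b/\partial t_j\ \in\ t_j\mathcal O'.
\]
So each $s_i$ is regular at the generic point of $H$. If $q_i$ vanishes on $H$, we can choose $j$ so that $t_j$ is not a unit of $\mathcal O'$, and then $s_i$ vanishes on $H$. For such $i$, the form $s_i\,d\log q_i$ on $\mathcal C$ is regular at the generic point of $H$ and pulls back to zero on $H$. For the other $i$, the form $d\log q_i$ pulls back to zero on $H'$.

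Now (\ref{form}) shows that $\sum\xi_b\,dw_b$ pulls back to zero on a dense open subset of $H'$. Hence so does $\sum d\xi_b\wedge dw_b$. The morphism $(w,\xi):H'\to\A^{2N}$ is quasi-finite. In characteristic zero its differential is injective at a general point, and we have just seen that the image of the differential is isotropic. Thus $\dim H'\leq N$, a contradiction.
\end{pf}

The second lemma holds in all characteristics. It rests on the computation of integrals over local fields by normal crossing models, due to Igusa and Denef (see \cite{De}).

\begin{lemma}\label{purp}
Let $\widetilde Y$ be a semistable scheme, and let $\pi:\widetilde Y\to Y$ be proper and an isomorphism over $Y|_{\A_\emptyset}$. Then above every closed point $y\in Y$ there is a point at which $q:\widetilde Y\to\A^{r-1}$ is smooth.
\end{lemma}
\begin{pf}{Lemma \ref{purp}}
Suppose that this fails for $y$, and work in the above neighborhood of $y$. Let $Y^1\subset Y$ be the locus where at most one $q_i$ vanishes. By (\ref{two}), $Y^1$ is open in $B$ and smooth over $\A^{r-1}$. It carries the nowhere vanishing relative $d$-form
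\[
\omega:=\frac{dw_1\wedge\cdots\wedge dw_N}{dg_1\wedge\cdots\wedge dg_{N-d}}.
\]
These facts, the hypotheses on $\pi$, and the failure at $y$ all spread out over a finitely generated subring of $\K$. Specializing, we may assume that they hold over a finite field $\mathbb F$ with $\mathsf q$ elements. We may also assume that $y$, a point of $\pi^{-1}(y)$, and the components of the divisor of $q_1\cdots q_{r-1}$ on $\widetilde Y$ are defined over $\mathbb F$.

Let $\mathfrak o:=\mathbb F[[\varpi]]$, and let $\Theta\subset Y(\mathfrak o)$ be the compact open set of points reducing to $y$. Let $c:=\{i:q_i(y)=0\}$. Consider those $\gamma\in\mathfrak o^{r-1}$ with $\gamma_i\in\varpi\mathfrak o$ for $i\in c$, with $\gamma_i=q_i(y)$ for $i\notin c$, and with at most one coordinate equal to zero. For these, set
\[
\mu(\gamma):=\int_{\Theta\cap q^{-1}(\gamma)}|\omega|.
\]
Near such a value, $q|_\Theta$ is a proper submersion of analytic manifolds. By the implicit function theorem, $\mu$ is locally constant.

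Suppose now that no $\gamma_i$ is zero, and put $m_i:={\rm ord}\,\gamma_i\geq1$ for $i\in c$. Every point of $\Theta\cap q^{-1}(\gamma)$ lifts uniquely to $\widetilde Y(\mathfrak o)$. We split the integral according to the reduction $\tilde y\in\pi^{-1}(y)(\mathbb F)$ of the lift. Choose coordinates (\ref{mono}) at $\tilde y$. The form $\pi^*\omega$ has no zeros or poles where $q_1\cdots q_{r-1}\neq0$. So it is a unit times
\[
\prod_{i\in c}\prod_{j\in J_i}t_j^{e_j}\cdot\bigwedge_{i\in c}\frac{\bigwedge_{j\in J_i}d\log t_j}{d\log q_i}\wedge\bigwedge_{j\notin\bigcup J_i}dt_j
\]
for some integers $e_j$. Fix integers $n_j\geq1$ with $\sum_{j\in J_i}n_j=m_i$ for $i\in c$. The part of the fiber where ${\rm ord}\,t_j=n_j$ has volume $\kappa_{\tilde y}\,\mathsf q^{-\sum e_jn_j}$, where $\kappa_{\tilde y}>0$ depends only on $\tilde y$. Hence $\mu(\gamma)=\mu(m)$ depends only on $m=(m_i)_{i\in c}$, and
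\begin{equation}\label{zeta}
\sum_m\mu(m)\prod_{i\in c}T_i^{m_i}=\sum_{\tilde y}\kappa_{\tilde y}\prod_{i\in c}\prod_{j\in J_i}\frac{\mathsf q^{-e_j}T_i}{1-\mathsf q^{-e_j}T_i}.
\end{equation}
Here $J_i$ and $e_j$ depend on $\tilde y$.

Fix $i\in c$ and all entries of $m$ other than $m_i$. By (\ref{zeta}), the series $\sum_{m_i\geq1}\mu(m)T^{m_i}$ is a rational function that vanishes at $0$ and is regular at $\infty$. Since $\mu$ is locally constant at $\gamma_i=0$, its coefficients are eventually equal to a constant $\mu_\infty$. Subtracting $\mu_\infty T/(1-T)$ leaves a polynomial that vanishes at $0$ and is regular at $\infty$. This polynomial is zero, so $\mu(m)$ does not depend on $m_i$.

Thus $\mu(m)$ is constant. It is positive, because the sum in (\ref{zeta}) is not empty. So $\mu(1,\dots,1)>0$, and by (\ref{zeta}) some $\tilde y$ has $|J_i|=1$ for all $i$. At that point $q$ is smooth, a contradiction.
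\end{pf}

\subsection{Proofs of the converse theorems}

\begin{pf}{Theorem \ref{desc}}
By Lemmas \ref{comp} and \ref{pur0}, the morphism $B\to\A^{r-1}$ is smooth of relative dimension $d$ at every point of $Y$. So $Y$ is open and closed in $B$, and $Y=B$ by Lemma \ref{B}(d). By Lemma \ref{B}(b), every $O_c$ is smooth of dimension $d$ or empty. For the last assertion, use $\cT(X')\to X'\to X$.
\end{pf}

\begin{pf}{Theorem \ref{conv}}
Sufficiency follows from Theorem \ref{main}. Conversely, let $R:\cT\to X$ be a Kausz-type compactification, and take $\pi:\widetilde Y\to Y$ from Lemma \ref{comp}.
\smallskip

{\it Step 1: the action is equalized.} We adapt the going-down argument of Koll\'ar and Szab\'o \cite{KS}. Let $x\in X$ be a closed point fixed by the subgroup scheme $\boldsymbol\mu_m$, where $m\geq2$. Choose regular parameters at $x$ that are homogeneous for $\boldsymbol\mu_m$. Taking the lexicographically least exponent in the power series expansion defines a valuation $\K(X)^\times\to\mathbb Z^d$ with residue field $\K$. A $\Gm$-homogeneous rational function of value zero has weight divisible by $m$.

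Let $x'\in\cT$ be the center of this valuation. It is a closed point above $x$. On a stable affine neighborhood of $x'$, every homogeneous function whose weight is not divisible by $m$ has positive value, and so vanishes at $x'$. Hence $\boldsymbol\mu_m$ fixes $x'$. On a chain, this means that $\Gm$ fixes $x'$. Then $\Gm$ fixes $x$, as required. In particular, all weights at fixed points of $X$ are $0$ or $\pm1$.
\smallskip

We now prove by induction on $j$ that $B_j\to\A^{j-1}$ is smooth of relative dimension $d$. For $j=1$ this is clear, and for $j=r$ it gives transversality by Lemma \ref{B}(b). Note that $\widetilde Y\to Y\to B_j$ is surjective whenever $B_j$ is irreducible, because $Y/A\to B_j/\Gm^j$ is then a dominant morphism of projective geometric quotients.

Assume the statement for some $j<r$. Then $B_j$ is irreducible, since its part over $\Gm^{j-1}$ is irreducible and dense. Let $Z_j\subset B_j$ be the closed subscheme $x_j^{-1}(X_j^-)$. By Lemma \ref{B}(a),
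\begin{equation}\label{split}
B_{j+1}|_{q_j\neq0}\cong(B_j\setminus Z_j)\times\Gm,\qquad B_{j+1}|_{q_j=0}=Z_j\times_{F_j}(X_j^+\setminus F_j).
\end{equation}
Let $\nu:=\dim T_f^{>0}$, a locally constant function of $f\in F_j$.
\smallskip

{\it Step 2: $B_{j+1}$ is irreducible.} The set $Z_j$ is the image of the divisor $q_j=0$ of $\widetilde Y$. By semistability, the locus $q_1\cdots q_{j-1}\neq0$ is dense in that divisor, and hence in $Z_j$. On this locus $x_j:B_j\to X$ is smooth. So $Z_j$ has codimension $\nu$, and by (\ref{split}) the locus $q_j=0$ in $B_{j+1}$ has dimension at most $d+j-1$.

On the other hand, $B_j$, $\Gamma_j$ and $U_j$ are smooth, so every component of $B_{j+1}=B_j\times_{U_j}\Gamma_j$ has dimension at least $d+j$. Therefore the irreducible open set $q_j\neq0$ is dense.
\smallskip

{\it Step 3: $B_{j+1}\to\A^j$ is smooth.} Fix a closed point $z\in Z_j$, with image $f\in F_j$. On a stable affine neighborhood of $f$, choose functions $\phi=(\phi_1,\dots,\phi_\nu)$ of weight one whose differentials give a basis of the dual of $T_f^{>0}$. They generate the ideal of $X_j^-$ near $f$, and so also near $x_j(z)$. They identify $X_f^+$ with $\A^\nu$.

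Let $p\in X_f^+\setminus\{f\}$. By Step 2 and Lemma \ref{purp}, the point $(z,p)$ of $B_{j+1}|_{q_j=0}$ is the image of a point $\tilde y\in\widetilde Y$ at which $q$ is smooth. Choose a tangent vector $\theta$ at $\tilde y$ with $dq_j(\theta)=1$ and $dq_i(\theta)=0$ for $i\neq j$. Near $\tilde y$ we have, by density,
\begin{equation}\label{phi}
\phi(x_j)=q_j\,\phi(x_{j+1}).
\end{equation}
Hence $d(\phi\circ x_j)(\theta)=\phi(p)$. The image of $\theta$ in $T_zB_j$ is tangent to the fiber of $B_j\to\A^{j-1}$. As $p$ is arbitrary, $d(\phi\circ x_j)$ maps the tangent space of this fiber onto $\K^\nu$.

So $Z_j$ is smooth over $\A^{j-1}$ of relative dimension $d-\nu$. By (\ref{split}), all fibers of $B_{j+1}\to\A^j$ are smooth of dimension $d$. Lemma \ref{sm}, applied to $(B_{j+1})_{\rm red}\subset B_{j+1}$, completes the induction.
\smallskip

Finally, $\pi$ induces $\cM\to\cM(X)\to\prod Q_i$. Together with $R$, this maps the normal variety $\cT$ onto the closure of the graph of $X\dashrightarrow\prod Q_i$. By Theorem \ref{main}(ii), the map factors through $\cT(X)$. The factorization is unique because it is determined over $X^\circ$.
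\end{pf}

\begin{pf}{Corollary \ref{fact}}
Apply the preceding proof to $\cT(X)$. The varieties $M_j:=B_j/\Gm^j$ are smooth and projective, with $M_1=Q_1$ and $M_r=\cM(X)$. By Step 3, $Z_j/\Gm^j$ is smooth. By (\ref{phi}), its ideal becomes invertible on $M_{j+1}$. The resulting morphism from $M_{j+1}$ to the blow-up of $M_j$ along $Z_j/\Gm^j$ is birational, and it is bijective by (\ref{split}). By Zariski's main theorem it is an isomorphism. Inverting the action gives the statement for $Q_r$.
\end{pf}

\begin{pf}{Corollary \ref{all}}
Let $S\to M$ be the fiber product of the frame bundles of the $\mathcal O(\Delta_i)$ and of $\mathcal O_M$. It is a torsor under $\Gm^\rho$, acting through the characters $t_i/t_{i+1}$ and $t_\rho$. The canonical sections of the $\mathcal O(\Delta_i)$ define an equivariant map $S\to\A^{\rho-1}$, which is smooth by the normal crossing condition. Lemma \ref{fam} gives a Kausz-type family $X\to M$ with $X$ smooth and projective.

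Apply Theorem \ref{conv} to the identity of $X$. The action is equalized and transversal, and the birational morphism $\cT(X)\to X$ has a section. So $\cT(X)=X$, and comparing the sources of the actions gives $\cM(X)=M$. If $M$ is wonderful, then $G$ acts on $S$ and hence on $X$. Each open stratum of $X$ maps onto a $G$-orbit of $M$, and the fibers of this map are $\Gm$-orbits.
\end{pf}

\subsection{Sharpness}

\begin{example}\rm
Let $\Gm$ act on one factor of $\PP^1\times\PP^1$, and blow up the two ends of one orbit. The new action is equalized. There is a broken orbit with three components, so some $O_c$ has dimension $3>d$. Hence no Kausz-type compactification exists over this surface, although it is itself a smooth flat family of chains over $\PP^1$.
\end{example}

\begin{example}\label{charp}\rm
Let ${\rm char}\,\K=p>0$, and consider the smooth threefold
\[
X:=\{u_0^pv_0+u_1^pv_1+u_2^pv_2=0\}\subset\PP^2\times\PP^2,
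\]
where $u_i$ has weight $i$ and $v_i$ has weight $-pi$. The map $(u,v)\mapsto(u,v^p)$ is an equivariant surjection onto $X$ from the flag variety $\sum u_iv_i=0$, whose action is transversal. Let $f=([1:0:0],[0:1:0])$ and $f'=([0:0:1],[0:1:0])$. Then
\[
X_f^+\cap X_{f'}^-=\{v_0=v_2=u_1^p=0,\ u_0u_2\neq0\}
\]
is not reduced. By Remark \ref{ms}, the action on $X$ is not transversal. So Theorem \ref{desc} needs characteristic zero.
\end{example}

\begin{example}\label{sing}\rm
For $n\geq2$, let $X\subset\PP^n\times\PP^n$ be the closure of the cone $\sum u_iv_i=0$ in $\A^n\times\A^n$, with $t\cdot(u,v)=(t^{-1}u,tv)$. Here $r=2$ and $d=2n-1$, the action is equalized, and the origin is the only singular point. The orbits broken at the origin form $(\A^n\setminus0)^2$, so the action is not transversal.

Near these broken orbits, $Y$ consists of the points $x_1=(u,qv)$, $x_2=(qu,v)$ with $u,v\neq0$ and $\sum u_iv_i=0$. This is smooth over $\A^1$. At the other points of $Y$, Lemma \ref{sm} applies. The proof of Theorem \ref{main}(i),(ii) uses only the smoothness of $Y\to\A^{r-1}$, so it still produces a Kausz-type compactification. Thus smoothness of $X$ cannot be dropped from Theorems \ref{conv} and \ref{desc}.
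\end{example}

\end{document}
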